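# A short proof of Ioana's theorem on orbit inequivalent actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ioana proved that a countable group containing $\mathbb F_2$, and any group measure equivalent to it, has uncountably many orbit inequivalent free ergodic actions. We give a short elementary proof. To each action we attach a subset of the circle that depends only on its orbits. A counting argument shows that this set is countable, and a direct construction makes it contain any prescribed point. The proof also covers all non-amenable groups, without using the Gaboriau–Lyons theorem.

## 1. Introduction

Groups are countably infinite, and *pmp* means measure preserving on a standard probability space. Two pmp actions are *orbit equivalent* (OE) if some isomorphism of the probability spaces takes almost every orbit onto an orbit.

**Theorem.** *Let $\Gamma$ be a countable group containing $\mathbb F_2$. Each of the following has continuum many pairwise non-OE free ergodic pmp actions:*

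1. *the group $\Gamma$;*
2. *every group measure equivalent to $\Gamma$;*
3. *more generally, every countable non-amenable group.*

### Previous proofs

Hjorth [Hj] proved this conclusion for infinite property (T) groups. Gaboriau and Popa [GP] proved it for non-abelian free groups, and Törnquist [Tö] gave another proof in that case.

Parts 1 and 2 are the main theorem of Ioana [Io]. His proof has two halves.

* Relative property (T) for $(\mathbb F_2\ltimes\mathbb Z^2,\mathbb Z^2)$ and a separability argument turn orbit equivalences into conjugacies between restrictions of $\mathbb F_2$-actions to invariant subsets.
* These conjugacies are ruled out using uncountably many irreducible $c_0$-representations of $\mathbb F_2$, induced representations, Gaussian actions, and the mixing properties of co-induced actions.

Part 3 is due to Epstein [Ep]. She added a generalized co-induction and the Gaboriau–Lyons theorem [GL], which rests on the ergodic theory of percolation clusters and the theory of cost. Houdayer [Ho] gives a streamlined account of the whole argument, and Thom [Th] simplified one step of [GL]. All earlier proofs known to me of any of the three parts follow Ioana's two-step scheme.

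### What is new

The statement is known, and the contribution is the proof. We build the parameter that distinguishes the actions into the rigid system itself, by using *affine* maps of $\mathbb T^2$ whose translation parts depend on $t\in\mathbb T$. The separability argument then contradicts $t\ne t'$ directly. This has three consequences.

* No conjugacy has to be built or ruled out, so the second half of the earlier proof disappears.
* The only rigidity needed is Lemma 1, which comes from the fact that a nonzero quadratic has at most two roots. Relative property (T) is not used.
* Nothing has to be mixing, and no subgroup or subrelation has to be ergodic. Any invariant random forest with enough edges can therefore replace the free subgroup.

Sections 2 and 3 prove part 1, quoting only the ergodic decomposition theorem. Section 4 proves parts 2 and 3, quoting also Kesten's criterion for amenability. We do not address the further results on von Neumann algebras in [Io, §4].

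### Borrowed ideas

Separability arguments go back to Connes [Co] and were used in this subject in [Po, Hj, GP, Io]. The use of toral automorphisms comes from [Po, GP]. Counting the generators that fail to lengthen a vector is familiar from the analysis of Margulis's expanders [HLW, §8]. Nicoara, Popa and Sasyk [NPS] proved an analogous countability statement for a circle of twisted group factors. The construction in Section 3 is a variant of co-induction, as used in [Io, Ep]. Lemma 4 is essentially Thom's estimate [Th], and Lemma 5 is classical. We include proofs of both.

## 2. A countable invariant

Fix an integer $n\ge5$ and write $\mathbb T=\mathbb R/\mathbb Z$. Let $V$ be the space of real polynomials $P=a+b\xi+c\xi^2$, with the norm $\|P\|=\max(|a|,|b|,|c|)$. Let $K\cong\mathbb T^3$ be the quotient of $V$ by the polynomials with integer coefficients. For $z\in K$, let $|z|$ be the least norm of a representative of $z$. If $z$ has a representative $P$ with $\|P\|\le\frac12$, then $|z|=\|P\|$.

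For distinct $i,j,k$, the expression $\max(|P(i)|,|P(j)|,|P(k)|)$ is also a norm on $V$. All norms on $V$ are equivalent, so there is $C>0$ such that
$$
\|P\|\le C\max\big(|P(i)|,|P(j)|,|P(k)|\big)\tag{1}
$$
for all $P\in V$ and all distinct $i,j,k\in\{1,\dots,n\}$. Fix an integer $N>2C$ and define linear maps $T_1,\dots,T_n$ of $V$ by
$$
T_kP=P+N\,P(k)\,(\xi-k).
$$
Since $(T_kP)(k)=P(k)$, the inverse is $T_k^{-1}P=P-N\,P(k)(\xi-k)$. Both maps preserve the integer polynomials, so $T_k$ induces an automorphism of the group $K$.

For $t\in\mathbb T$, let $K_t\cong\mathbb T^2$ be the set of elements of $K$ whose coefficient of $\xi^2$ is $t$. Each $T_k$ restricts to an invertible affine map of $K_t$, namely
$$
(a,b)\longmapsto(a,b)+N(a+kb+k^2t)\,(-k,1).
$$
In particular, $T_k$ preserves the Haar measure of $K_t$.

**Lemma 1.** *There is $\varepsilon>0$ such that for every $z\in K$ with $0<|z|<\varepsilon$, at most four of the $2n$ inequalities $|T_k^{\pm1}z|\le|z|$ hold.*

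*Proof.* Choose $\varepsilon\in(0,\frac12)$ so that $\|P\|<\varepsilon$ implies $\|T_k^{\pm1}P\|\le\frac12$ for all $k$. Let $P\ne0$ represent $z$, with $\|P\|=|z|$. Then $|T_k^{\pm1}z|=\|T_k^{\pm1}P\|$.

Suppose that $\|T_k^{\pm1}P\|\le\|P\|$ for one of the two signs. Looking at the coefficient of $\xi$, we get
$$
N|P(k)|\le\|T_k^{\pm1}P-P\|\le2\|P\|,
$$
so $C|P(k)|<\|P\|$. By (1), this happens for at most two values of $k$. ∎

Let $\Gamma\curvearrowright(X,\mu)$ be a free pmp action. Its *full group* consists of the measure preserving automorphisms $\varphi$ of $X$ with $\varphi(x)\in\Gamma x$ almost everywhere.

**Definition.** Let $\operatorname{Sp}(X)$ be the set of $t\in\mathbb T$ for which there are a measurable map $p:X\to K_t$ and elements $\varphi_1,\dots,\varphi_n$ of the full group such that
$$
\sum_{k=1}^n\mu(D_k)>4,\qquad\text{where }D_k=\{x: p(\varphi_kx)=T_k\,p(x)\}.\tag{2}
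$$

No condition is imposed on the distribution of $p$. The definition involves only the measure space and the full group, so **orbit equivalent actions have the same set $\operatorname{Sp}$**.

**Proposition 2.** *The set $\operatorname{Sp}(X)$ is countable.*

*Proof.* For each $t\in\operatorname{Sp}(X)$, choose $p,\varphi_k,D_k$ as in (2), and write $\varphi_k(x)=c_k(x)x$ with $c_k:X\to\Gamma$ measurable. Record these data in one map
$$
\Phi_t=(p,c_1,\dots,c_n,1_{D_1},\dots,1_{D_n}):X\to K\times\Gamma^n\times\{0,1\}^n.
$$
The measurable maps from $X$ to a separable metric space, taken modulo null sets, form a separable metric space under convergence in measure. So if $\operatorname{Sp}(X)$ is uncountable, some $\Phi_t$ is a limit of maps $\Phi_{t'}$ with $t'\ne t$.

Fix this $t$, with its data $p,\varphi_k,D_k$, and choose $\delta>0$ such that
$$
\sum_k\mu(D_k)>4+3n\delta.\tag{3}
$$
There are then $t'\neq t$, with data $p',\varphi_k',D_k'$, and a measurable set $G$ with $\mu(X\setminus G)<\delta$ on which
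$$
|p-p'|<\varepsilon,\qquad\varphi_k=\varphi_k',\qquad1_{D_k}=1_{D'_k}\qquad(1\le k\le n).
$$
Put $q=p-p':X\to K$. This map *never vanishes*, because its coefficient of $\xi^2$ is $t-t'$. For $x\in G\cap D_k$ we have
$$
q(\varphi_kx)=p(\varphi_kx)-p'(\varphi_k'x)=T_k\,q(x).\tag{4}
$$

Consider the $2n$ sets
$$
B_k^\pm=\{x\in X:|T_k^{\pm1}q(x)|\le|q(x)|\}.
$$
By Lemma 1, each point of $G$ lies in at most four of them. Hence their measures add up to at most $4+2n\delta$.

Now let $x\in G\cap D_k$ and $y=\varphi_kx$. By (4), if $|q(y)|\le|q(x)|$ then $x\in B_k^+$, and otherwise $y\in B_k^-$. Since $\varphi_k$ preserves $\mu$, it follows that
$$
\mu(D_k)\le\delta+\mu(B_k^+)+\mu(B_k^-).
$$
Summing over $k$ gives $\sum_k\mu(D_k)\le4+3n\delta$, which contradicts (3). ∎

## 3. Every parameter occurs

Let $s_1,\dots,s_n\in\Gamma$, with repetitions allowed. Their *Cayley graph* has vertex set $\Gamma$ and, for each $g\in\Gamma$ and $1\le k\le n$, an edge $(g,k)$ from $g$ to $gs_k$. The group acts on it by $\gamma(g,k)=(\gamma g,k)$.

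A *forest* is a set $\omega$ of edges containing no cycle. Cycles ignore orientation, and loops and pairs of parallel edges count as cycles. The *trees* of $\omega$ are the connected components of $(\Gamma,\omega)$, including isolated vertices. Put
$$
d(\omega)=\#\{k:(e,k)\in\omega\}.
$$
A random forest is *invariant* if its law is $\Gamma$-invariant.

**Proposition 3.** *If some Cayley graph of $\Gamma$ carries an invariant random forest $\omega$ with $\mathbb E\,d(\omega)>4$, then $\Gamma$ has continuum many pairwise non-OE free ergodic pmp actions.*

*Proof.* The hypothesis forces $n\ge5$, and we use Section 2 with this $n$. It suffices to construct, for each $t\in\mathbb T$, a free ergodic pmp action $\Gamma\curvearrowright X_t$ with $t\in\operatorname{Sp}(X_t)$. Indeed, if $X_{t'}$ is OE to $X_t$, then $t'$ lies in the countable set $\operatorname{Sp}(X_t)$. So the actions $X_t$ fall into continuum many OE classes.

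*The space.* Let $X_t$ be the standard Borel space of triples $(\omega,f,u)$, where $\omega$ is a forest, $u:\Gamma\to[0,1]$ is injective, and $f:\Gamma\to K_t$ satisfies
$$
f(gs_k)=T_kf(g)\qquad\text{for all }(g,k)\in\omega.\tag{5}
$$
The group acts by translation, with $(\gamma f)(g)=f(\gamma^{-1}g)$ and likewise for $u$. The action is free because $u$ is injective.

*The measure.* First sample $\omega$. Choose a root in each tree, and give the roots independent Haar distributed values in $K_t$. As there are no cycles, these values extend uniquely to a function $f$ satisfying (5). Taking each root to be the first vertex of its tree in a fixed enumeration of $\Gamma$ makes this procedure measurable.

The conditional law of $f$ given $\omega$ does not depend on the choice of roots. Indeed, the values at two vertices of one tree are related by the product of the maps $T_k^{\pm1}$ along the path between them, and this product preserves Haar measure. Hence translation by $\gamma$ takes the conditional law given $\omega$ to the conditional law given $\gamma\omega$, and the law of $(\omega,f)$ is invariant.

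Let the values of $u$ be uniform, independent of each other and of $(\omega,f)$. This gives an invariant probability measure on $X_t$ for which $d(\omega)$ has integral greater than $4$. By the ergodic decomposition theorem [KM, Theorem 3.3], this measure is an average of ergodic invariant probability measures on $X_t$. One of them, $\mu_t$, satisfies $\int d(\omega)\,\mathrm d\mu_t>4$. It has no atoms, since an infinite group acts freely and preserves it.

*The invariant.* For $x=(\omega,f,u)$, put $p(x)=f(e)$ and $\varphi_k(x)=s_k^{-1}x$. If $(e,k)\in\omega$, then
$$
p(\varphi_kx)=f(s_k)=T_kf(e)=T_k\,p(x),
$$
so $x\in D_k$. Thus $\sum_k\mu_t(D_k)\ge\int d(\omega)\,\mathrm d\mu_t>4$, and $t\in\operatorname{Sp}(X_t)$. ∎

**Proof of part 1.** Since $\mathbb F_2$ contains $\mathbb F_5$, there are $s_1,\dots,s_5\in\Gamma$ that freely generate a free subgroup. Their whole Cayley graph is an invariant forest with $d=5$. Apply Proposition 3. ∎

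## 4. Non-amenable groups and measure equivalence

The next proof combines Thom's count of cycles [Th] with the passage to long words used by Pak and Smirnova-Nagnibeda [PS].

**Lemma 4.** *Every non-amenable group $\Gamma$ satisfies the hypothesis of Proposition 3.*

*Proof.* Let $\rho$ be the right regular representation on $\ell^2(\Gamma)$. By Kesten's criterion [Ke], there is a finite nonempty symmetric set $S\subset\Gamma$ such that $Q=\sum_{s\in S}\rho(s)$ has norm less than $|S|$. Choose $m$ with $\|Q\|^m<|S|^m/20$, and put $n=|S|^m$. Since $\|Q\|\geq1$, we have $n>20$.

Let $s_1,\dots,s_n$ list all products of $m$ elements of $S$, with repetitions. The adjacency operator of their Cayley graph is
$$
A=\sum_k\big(\rho(s_k)+\rho(s_k^{-1})\big)=2Q^m,\qquad\text{so}\qquad\|A\|<n/10.
$$
Declare each edge *open* independently with probability $r=5/n$. Let $\omega$ be the set of open edges that lie on no open cycle. This is an invariant random forest.

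The expected number of open edges of the form $(e,k)$ is $5$. Each of them that is missing from $\omega$ is the first step of a closed walk from $e$ whose edges are distinct and open. There are $\langle A^\ell\delta_e,\delta_e\rangle\le\|A\|^\ell$ closed walks of length $\ell$ from $e$, and one with distinct edges is open with probability $r^\ell$. Since $r\|A\|<\frac12$,
$$
\mathbb E\,d(\omega)\ \ge\ 5-\sum_{\ell\ge1}(r\|A\|)^\ell\ >\ 4.\qquad∎
$$

**Proof of part 3.** Combine Lemma 4 and Proposition 3. ∎

Groups $\Gamma$ and $\Lambda$ are *measure equivalent* if they have commuting measure preserving actions on a standard $\sigma$-finite measure space $(\Omega,\eta)$ such that
$$
\Omega=\bigsqcup_{\gamma\in\Gamma}\gamma Y=\bigsqcup_{\lambda\in\Lambda}\lambda Z
$$
for some sets $Y,Z$ of finite positive measure. This is the standard definition. It is equivalent to the formulation by stably orbit equivalent free actions used in [Io]; see [Fu, §3].

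**Lemma 5.** *If $\Gamma$ is measure equivalent to an amenable group $\Lambda$, then $\Gamma$ is amenable.*

*Proof.* Let $M$ be a right-invariant mean on $\ell^\infty(\Lambda)$, and normalize $\eta(Z)=1$. The formula
$$
\nu(E)=M\big(\lambda\mapsto\eta(EY\cap\lambda Z)\big),\qquad E\subset\Gamma,
$$
defines a finitely additive probability measure on $\Gamma$.

Fix $\gamma\in\Gamma$. Since $\gamma^{-1}Z$ is another fundamental domain for $\Lambda$, there are a countable measurable partition $Z=\bigsqcup_jZ_j$ and elements $\lambda_j\in\Lambda$ with $\gamma^{-1}Z=\bigsqcup_j\lambda_jZ_j$. Therefore
$$
\eta(\gamma EY\cap\lambda Z)=\eta(EY\cap\lambda\gamma^{-1}Z)=\sum_j\eta(EY\cap\lambda\lambda_jZ_j).
$$
The $j$-th term is at most $\eta(Z_j)$, so the series converges uniformly in $\lambda$, and we may apply $M$ term by term. Right invariance removes each $\lambda_j$, and summing again gives $\nu(\gamma E)=\nu(E)$. Thus $\Gamma$ is amenable. ∎

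**Proof of part 2.** A group containing $\mathbb F_2$ is non-amenable. By Lemma 5, so is every group measure equivalent to it, and part 3 applies. ∎
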